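\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Val}{\mathrm{P}}
\newcommand{\Was}{\mathcal{W}_2}

\begin{document}

\title{Sharp Rates and Dual Convergence for Discretised\\ Optimal Skorokhod Embedding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the order of the error in the linear programming approximation of optimal Skorokhod embedding problems due to Cox and Kinsley. With time step $1/N$, the error is $O(N^{-1/2})$ for every Lipschitz payoff and every centred target of finite variance. For smooth payoffs and targets of bounded support it is $O(N^{-1/2}Q(N^{-1/2}))$, where $Q$ is the concentration function of the target, and so it is $O(1/N)$ when the target has a bounded density. These orders are attained. The rate $1/N$ also holds for unbounded targets of finite Fisher information.

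We further prove that, for every Lipschitz payoff, the discrete dual optimisers converge along subsequences to a locally Lipschitz optimal superhedge in continuous time.
\end{abstract}

\section{Introduction}
Let $W$ be a Brownian motion and let $\mu$ be a centred law on $\R$ of finite variance. A stopping time $\tau$ solves the Skorokhod embedding problem if
\begin{equation}\label{SEP}
W_\tau\sim\mu\quad\text{and}\quad \E[\tau]<\infty. \tag{SEP}
\end{equation}
Many solutions are known (see the survey \cite{Ob}), and several of them, including the Root, Rost and cave embeddings, are maximisers in a problem
\begin{equation}\label{OptSEP}
\Val(\mu):=\sup\big\{\E[F(W_\tau,\tau)]:\ \tau\text{ solves \eqref{SEP}}\big\}. \tag{OptSEP}
\end{equation}
A general theory of such problems is developed in \cite{BCH}.

Cox and Kinsley \cite{CK} replace $W$ by a random walk with time step $1/N$ and $\mu$ by a lattice law $\mu^N$. The result is a linear program, whose value we call $\Val^N(\mu^N)$. For targets of bounded support they prove strong duality in an exponentially weighted space, and they show that $\Val^N(\mu^N)\to\Val(\mu)$ for payoffs of Root, Rost or cave type \cite[Theorems 3.2 and 5.8]{CK}. Their convergence proof rests on the shape of the optimal stopping region and gives no rate.

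In this paper we make no assumption on the stopping region, and we determine the rate. Let $Q_\mu(h)=\sup_x\mu([x,x+h])$. Our main result, Theorem \ref{main}, shows that the error is $O(N^{-1/2})$ for all Lipschitz $F$ and all $\mu$, and that
\begin{equation}\label{intro}
|\Val^N(\mu^N)-\Val(\mu)|\le C\,N^{-1/2}\,Q_\mu(N^{-1/2})
\end{equation}
if in addition $\mu$ has bounded support, $\partial_{xx}F$ is bounded and $\partial_{tt}F$ is bounded below. Both bounds are sharp. For targets of finite Fisher information, bounded or not, we get $O(1/N)$ as soon as $\partial_{xx}F$ and $\partial_{tt}F$ are bounded below, which permits call-type kinks. In either case, dropping the condition on $\partial_{tt}F$ costs at most $O(N^{-1}\log N)$.

The scheme of \cite{CK} has since been used, qualitatively, in \cite{BCGH,CG}. Error estimates are known for a different, finite difference, scheme for variance options \cite{BT}, for perturbations of the target \cite{Guo}, and for one-period martingale transport \cite{GO}. Random walk approximations of unconstrained optimal stopping are studied by Lamberton \cite{La1,La2}, who reaches $O((\log N)^\alpha/N)$ for the American put. We know of no earlier rate for the present scheme, and no earlier bound of order $1/N$ for \eqref{OptSEP}.

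Our proofs go through the dual problem. Convergence of the discrete dual variables to a superhedge is outlined in \cite[Section 3.2]{CK} and carried out for one family of payoffs in \cite{CK2}. In continuous time, dual attainment holds for very general payoffs in a relaxed form, with an $L^1(\mu)$ function and a local martingale \cite{BNS}. It also holds in Sobolev classes for running costs on bounded domains, and in related Markovian settings \cite{GKP1,GKP2}. Theorem \ref{dualconv} gives subsequential convergence of the discrete duals for all Lipschitz $F$ and all $\mu$. The limits are locally Lipschitz and give true supermartingales.

Section 2 sets up the discrete problem, and Section 3 treats its dual. Section 4 contains the central estimate, which compares the walk with Brownian motion when both embed the same lattice law. In Section 5 we deduce the rates and show that they are attained.

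\section{Discretisation and Primal Formulation}
Throughout, $N\ge2$, $h=N^{-1/2}$, $x_j=jh$ and $t_n=nh^2$. All targets are centred with finite variance, denoted $\sigma_\mu^2$. We write $\preceq$ for the convex order, $\Was$ for the quadratic Wasserstein distance, and $u_\mu(x)=\int|y-x|\,\mu(\mathrm dy)-|x|$. Also $\Delta f(x)=f(x+h)-2f(x)+f(x-h)$. We always assume that
\[
|F(x,t)-F(y,s)|\le|x-y|+|t-s|,
\]
and where stated we use the following further conditions:
\begin{itemize}
\item[(T)] $t\mapsto F(x,t)+t^2/2$ is convex for every $x$;
\item[(X)] $x\mapsto F(x,t)+x^2/2$ is convex for every $t$;
\item[(X$'$)] both $F$ and $-F$ satisfy (X).
\end{itemize}
Other constants are covered by scaling $F$. We allow $\tau$ to be a stopping time of any filtration in which $W$ is a Brownian motion. This does not change $\Val(\mu)$: for nonnegative continuous payoffs, such as $F+|x|+t+|F(0,0)|$, randomised and ordinary stopping times give the same value \cite[Theorem 2.3]{BNS}.

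Let $Y$ be the simple symmetric random walk on $h\Z$ started at $0$. Let $\nu$ be a lattice law, meaning a law on $h\Z$, with masses $\nu_j=\nu(\{x_j\})$. For a randomised stopping time $\theta$ of finite mean put $p_{j,n}=\P(Y_n=x_j,\theta>n)$ and $q_{j,n}=\P(Y_n=x_j,\theta=n)$, with $p_{j,n}=0$ for $n<0$. If $Y_\theta\sim\nu$, then $p,q$ are nonnegative and summable, and
\begin{equation}\label{LP}
p_{j,n}+q_{j,n}=\tfrac12(p_{j-1,n-1}+p_{j+1,n-1})+\one\{j=n=0\},\qquad \sum_nq_{j,n}=\nu_j .
\end{equation}
Conversely, any such pair comes from the rule which stops at $(j,n)$ with probability $q_{j,n}/(p_{j,n}+q_{j,n})$. We define
\[
\Val^N(\nu):=\sup_{p,q}\sum_{j,n}F(x_j,t_n)q_{j,n}=\sup_{\theta:\,Y_\theta\sim\nu}\E[F(Y_\theta,t_\theta)].
\]
This is the problem $\mathcal P'$ of \cite{CK}, except that we permit unbounded support and stopping at time $0$. By the discrete Tanaka formula, $Y_\theta\sim\nu$ if and only if $\sum_np_{j,n}=U_j:=u_\nu(x_j)/h$ for all $j$.

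We call a lattice law $\mu^N$ a \emph{discretisation} of $\mu$ if it is the law of $X+Z$, where
\begin{equation}\label{disc}
X\sim\mu,\qquad \E[Z\mid X]=0,\qquad |Z|\le2h .
\end{equation}
The law used in \cite{CK} is of this kind. So is the \emph{nearest-neighbour} discretisation, given by $\mu^N_j=\int(1-|x-x_j|/h)^+\mu(\mathrm dx)$.

We need three preliminary facts. The first is a case of Rost's theorem \cite{Ro}.

\begin{lemma}\label{extend}
If $\alpha\preceq\nu$ are lattice laws, the walk started with law $\alpha$ can be stopped with law $\nu$ at a randomised time $\theta$ with $\E[t_\theta]=\sigma_\nu^2-\sigma_\alpha^2$.
\end{lemma}
\begin{proof}
The numbers $r_j=(u_\nu-u_\alpha)(x_j)/h\ge0$ are summable and satisfy $r_j+\nu_j=\alpha_j+\frac12(r_{j-1}+r_{j+1})$. At each visit to $x_j$, continue with probability $c_j=r_j/(r_j+\nu_j)$, where $0/0=0$. The expected numbers of departures form the least nonnegative solution of $r_j'=c_j(\alpha_j+\frac12(r'_{j-1}+r'_{j+1}))$, so $r'\le r$. Hence $\E[\theta]<\infty$, and the stopped law is at most $\nu$, so equals $\nu$. Wald's identity gives $\E[t_\theta]$.
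\end{proof}

The second uses the martingale coupling of \cite{DS,Guo}.

\begin{lemma}\label{stable}
For any targets $\mu,\nu$ we have $|\Val(\mu)-\Val(\nu)|\le(1+\sigma_\mu+\sigma_\nu)\Was(\mu,\nu)$.
\end{lemma}
\begin{proof}
Let $\tau$ embed $\nu$ in the Brownian filtration, and put $X_t=W_{t\wedge\tau}$. Using $W_{\tau+1}-W_\tau$ to randomise, construct $Z_\infty\sim\mu$ with $\|Z_\infty-X_\infty\|_2=\Was(\mu,\nu)$. The martingale $Z_t=\E[Z_\infty\mid\mathcal F_t]$ is continuous and starts at $0$. By the Dambis--Dubins--Schwarz theorem, $\langle Z\rangle_\infty$ solves \eqref{SEP} for another Brownian motion, with stopped value $Z_\infty$. By the Kunita--Watanabe inequality,
\[
\E|\langle Z\rangle_\infty-\tau|=\E|\langle Z-X,Z+X\rangle_\infty|\le\Was(\mu,\nu)(\sigma_\mu+\sigma_\nu).
\]
Now use the Lipschitz property of $F$, and exchange $\mu$ and $\nu$.
\end{proof}

The third uses the standard embedding of the walk in $W$. Recall that the exit time $\rho$ of $W$ from $(-h,h)$ has mean $h^2$ and variance $2h^4/3$, and is independent of $W_\rho$.

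\begin{lemma}\label{easy}
For a lattice law $\nu$ we have $\Val^N(\nu)\le\Val(\nu)+h\sigma_\nu$. Under (T), $\Val^N(\nu)\le\Val(\nu)+h^2\sigma_\nu^2/3$.
\end{lemma}
\begin{proof}
Write $Y_n=W_{\rho_n}$, where $\rho_n$ are the successive times at which $W$ has moved by $h$. Let $\theta$ embed $\nu$, using randomisation independent of $W$. Then $\rho_\theta$ embeds $\nu$ in $W$. Given $(Y,\theta)$, it has mean $t_\theta$ and variance $\frac23h^2t_\theta$, and $\E[t_\theta]=\sigma_\nu^2$. The two bounds follow from the Cauchy--Schwarz and conditional Jensen inequalities respectively.
\end{proof}

\section{Duality}
\subsection{Bounded Dual Optimisers}
Let $\nu\ne\delta_0$ be a finitely supported lattice law with extreme atoms $a<0<b$. Every embedding of a law on $[a,b]$ stops by the time $\{a,b\}$ is hit, and in this subsection all stopping times are restricted in this way. For a function $H$ on $h\Z\cap[a,b]$, define
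\begin{equation}\label{V}
V(x,t)=\sup_\theta\E_x[F(Y_\theta,t+t_\theta)-H(Y_\theta)]
\end{equation}
for all real $t\ge0$. Then $V$ is $1$-Lipschitz in $t$, and it is the least function satisfying
\begin{equation}\label{super}
\eta:=V+H-F\ge0,\qquad V(x,t)\ge\tfrac12\sum_\pm V(x\pm h,t+h^2)\quad(a<x<b).
\end{equation}
Consequently
\begin{equation}\label{weak}
\Val^N(\beta)\le V(0,0)+\beta(H)\quad\text{for all lattice laws $\beta$ on }[a,b].
\end{equation}
We call $(H,V)$ a \emph{dual optimiser} if equality holds for $\beta=\nu$. In that case any optimal $(p,q)$ satisfies complementary slackness: at $(x_j,t_n)$, the first inequality in \eqref{super} is an equality if $q_{j,n}>0$, and the second is an equality if $p_{j,n}>0$.

The existence part of the next theorem is close to results in \cite{CK,GKP2}. The last assertion is the uniform bound needed for \eqref{intro}.

\begin{theorem}\label{duality}
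The value $\Val^N(\nu)$ is attained, and there is a dual optimiser with $\eta$ bounded. Under (X$'$) it can be chosen so that $\sum_{a<x_j<b}|\Delta H(x_j)|\le9h(b-a)$.
\end{theorem}
\begin{proof}
Let $\ell(x,t)=\frac12\sum_\pm F(x\pm h,t+h^2)-F(x,t)$ and $c=\sup|\ell|<\infty$. The objective is $F(0,0)+\sum\ell(x_j,t_n)p_{j,n}$. All feasible $p$ are dominated by the summable array of the walk absorbed at $\{a,b\}$, so the maximum is attained by dominated convergence.

As in \cite{CK}, relax the constraints to $\sum_np_{j,n}\le U_j$ for $a<x_j<b$, and maximise $\sum(\ell+c)p$. Since $\ell+c\ge0$, Lemma \ref{extend} shows that the value is $\Val^N(\nu)-F(0,0)+c\sum_jU_j$. There are finitely many relaxed constraints, and $p=0$ satisfies them strictly. By the Lagrange multiplier theorem under Slater's condition \cite[\S8.3]{Lu}, there are $\lambda_j\ge0$ for which this value equals
\[
\sum_j\lambda_jU_j+\sup_\theta\sum_{j,n}\big(\ell(x_j,t_n)+c-\lambda_j\big)p_{j,n},
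\]
now with no constraint on the law of $Y_\theta$. Take $H$ with $H(0)=0$ and $\frac12\Delta H(x_j)=\lambda_j-c$. Then $\E[H(Y_\theta)]=\sum(\lambda_j-c)p_{j,n}$ and $\nu(H)=\sum(\lambda_j-c)U_j$, so $(H,V)$ is a dual optimiser. The function $\eta$ is the value of a stopping problem with running reward $\ell+c-\lambda_j$. It is therefore bounded, vanishes at $a$ and $b$, and satisfies
\begin{equation}\label{dpp}
\eta(x_j,t)=\Big(\ell(x_j,t)+c-\lambda_j+\tfrac12\sum_\pm\eta(x_{j\pm1},t+h^2)\Big)^+ .
\end{equation}

Put $\bar\eta(x)=\sup_t\eta(x,t)$ and $B_j=2c-\lambda_j+\frac12\sum_\pm\bar\eta(x_{j\pm1})$ for $a<x_j<b$. Since $U_j>0$, an optimal $p$ has $p_{j,n}>0$ for some $n$. By complementary slackness the bracket in \eqref{dpp} is nonnegative at $(x_j,t_n)$, so $B_j\ge0$. Now \eqref{dpp} gives $\bar\eta(x_j)\le B_j$, that is, $\lambda_j\le2c+\frac12\Delta\bar\eta(x_j)$. The second differences of $\bar\eta$ sum to $-\bar\eta(a+h)-\bar\eta(b-h)\le0$. Hence $\sum|\Delta H|\le6c(b-a)/h$, and under (X$'$) we have $c\le\frac32h^2$.
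\end{proof}

\subsection{Convergence of the Dual Optimisers}
Lowering $H$ to $\sup_t(F-V)(\cdot,t)$ preserves both $V$ and optimality. We may also transfer an affine function of $x$ between $V$ and $H$. So there is always a dual optimiser which is \emph{normalised}, in the sense that
\[
H(x)=\sup_{t\ge0}(F-V)(x,t),\qquad V(0,0)=0,\qquad V(h,h^2)=V(-h,h^2).
\]
We extend it to $[a,b]$ by linear interpolation. For $\mu\neq\delta_0$, let $I$ be the interior of the convex hull of its support, and let $J$ be $I$ together with those endpoints which are atoms of $\mu$.

\begin{theorem}\label{dualconv}
Let $\nu^N$ be finitely supported laws on $N^{-1/2}\Z$ with $\Was(\nu^N,\mu)\to0$, and let $(H^N,V^N)$ be normalised dual optimisers. This sequence is relatively compact for locally uniform convergence on $I\times[0,\infty)$. Every limit $(H,V)$ is locally Lipschitz, extends continuously to $J\times[0,\infty)$, and has the following properties.
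\begin{enumerate}
\item[(i)] $V+H\ge F$, and $V$ is $1$-Lipschitz in $t$.
\item[(ii)] From any starting point $(x,t)$, the process $V(W_s,t+s)$, stopped on leaving a compact subinterval of $J$, is a supermartingale.
\item[(iii)] For every solution $\tau$ of \eqref{SEP}, $V(W_{s\wedge\tau},s\wedge\tau)$ is a supermartingale of class (D).
\item[(iv)] $H\in L^1(\mu)$ and $V(0,0)+\mu(H)=\Val(\mu)$.
\end{enumerate}
Moreover $\Val^N(\nu^N)\to\Val(\mu)$.
\end{theorem}
\begin{proof}
Constants in this proof do not depend on $N$. By \eqref{super} and the Lipschitz bound in time, $\Delta V^N\le2h^2$, so $x^2-V^N(x,t)$ is convex on the lattice. Let $\phi^N(x)=x^2-V^N(x,0)$. We have $V^N(\pm h,0)\le V^N(\pm h,h^2)+h^2\le h^2$, so $\phi^N(\pm h)\ge0=\phi^N(0)$. Thus, on the lattice,
\begin{equation}\label{phi}
0\le\phi^N(x)\le H^N(x)+C(1+x^2).
\end{equation}
For lattice points $z<x<y$, the same convexity and the Lipschitz property of $F$ show that $G=(F-V^N)(\cdot,t)$ satisfies
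\begin{equation}\label{chord}
\frac{G(y)-G(x)}{y-x}\ge\frac{G(x)-G(z)}{x-z}-(y-z)-2 .
\end{equation}
Since $G\le H^N$, and $t$ can be chosen to bring $G(x)$ arbitrarily close to $H^N(x)$, inequality \eqref{chord} also holds for $G=H^N$.

By Lemmas \ref{stable} and \ref{easy},
\begin{equation}\label{limsup}
\limsup_N\nu^N(H^N)=\limsup_N\Val^N(\nu^N)\le\Val(\mu).
\end{equation}
With \eqref{phi}, this shows that $\nu^N(|H^N|)$ is bounded. Let $K\subset I$ be a compact interval. On each side of $K$ there is a bounded interval, at positive distance from $K$, whose $\nu^N$-mass is bounded below for large $N$. By Markov's inequality each contains a lattice point at which $H^N\le C_K$. Using these points in \eqref{chord}, together with \eqref{phi}, we find that the $H^N$ are uniformly bounded on $K$, and then that they are uniformly Lipschitz there. The convex functions $\phi^N$ are locally uniformly bounded by \eqref{phi}, so the $V^N$ are also locally uniformly bounded and Lipschitz. The Arzel\`a--Ascoli theorem gives relative compactness. We now work along a convergent subsequence.

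Suppose the right endpoint $x^*$ of $I$ is finite. Taking $z$ near a fixed negative point of $I$ in \eqref{chord} shows that $H^N(x)+Cx$ is nondecreasing on the part of its domain in $[0,x^*+1]$. Hence $H(x^*):=\lim_{x\uparrow x^*}H(x)$ exists in $(-\infty,\infty]$, and $\liminf H^N(y_N)\ge H(x^*)$ whenever $y_N\to x^*$. The left endpoint is treated in the same way. The quantile functions of $\nu^N$ converge almost everywhere and in $L^2$, so \eqref{phi} and Fatou's lemma give
\begin{equation}\label{fatou}
\mu(H)\le\liminf_N\nu^N(H^N).
\end{equation}
Therefore $H$ and the convex function $\phi(x)=x^2-V(x,0)\ge0$ are $\mu$-integrable and finite on $J$. As $V$ is semiconcave in $x$ and Lipschitz in $t$, it extends continuously to $J\times[0,\infty)$, and (i) holds.

Apply \eqref{super} to the walk stopped on leaving a compact subinterval of $I$, and let $N\to\infty$. Donsker's theorem gives $V(x,t)\ge\E_x[V(W_{s\wedge\zeta},t+s\wedge\zeta)]$, where $\zeta$ is the Brownian exit time. By dominated convergence this extends to compact subintervals of $J$, and the Markov property gives (ii).

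If $\tau$ solves \eqref{SEP}, it is no later than the exit time from $I$, and $W_\tau\in J$. By Jensen's inequality,
\[
|V(W_{s\wedge\tau},s\wedge\tau)|\le\E[W_\tau^2+\phi(W_\tau)\mid\mathcal F_s]+\tau .
\]
The process is thus of class (D), and (iii) follows from (ii) by localisation. By (i) and (iii), $\Val(\mu)\le V(0,0)+\mu(H)=\mu(H)$. Together with \eqref{limsup} and \eqref{fatou}, this proves (iv) and the last assertion.
\end{proof}

\section{The Lattice Case}
We now ask the walk and the Brownian motion to embed the same law. In this section $C$ denotes absolute constants.

\begin{theorem}\label{lattice}
Let $\nu$ be a lattice law with variance $\sigma^2$, and let $A=\max_j\nu_j/h$. Then
\[
|\Val^N(\nu)-\Val(\nu)|\le C(1+\sigma^2)\frac{\log N}{N}.
\]
Under (T),
\[
|\Val^N(\nu)-\Val(\nu)|\le C\,\frac{\sigma^2+\log(2+A)}{N}.
\]
\end{theorem}

The proof needs four lemmas. In all of them $\nu\ne\delta_0$ has finite support, $(H,V)$ is given by Theorem \ref{duality}, and $\tau$ is a Brownian embedding of $\nu$. For $a\le x_j\le b$ and $t\ge-h^2$ put
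\[
v_j(t)=h^{-2}\int_{h^2}^{2h^2}V(x_j,t+s)\di s .
\]
Writing a dot for the time derivative, we have for almost every $t$
\begin{equation}\label{v2}
v_j''(t)=h^{-2}\big(\dot V(x_j,t+2h^2)-\dot V(x_j,t+h^2)\big).
\end{equation}
Let $L^x$ be the local time of $W$, normalised as an occupation density, and set
\[
S_j=\sup_{|x-x_j|\le h,\ |s|\le h^2}\Big|\E\int_0^\tau v_j''(t+s)\di L^x_t\Big| .
\]
The first lemma turns the discrete dual into an approximate Brownian superhedge. Only time derivatives of $V$ enter the error, so we need no regularity of $H$ or of the stopping boundary.

\begin{lemma}\label{hedge}
We have $\E[F(W_\tau,\tau)]\le\Val^N(\nu)+4h^2+8h^3\sum_jS_j$.
\end{lemma}
\begin{proof}
With $y=|x-x_j|/h$, let $\Lambda_j(x)=1-y$ and $\Theta_j(x)=h^2(\frac23y-y^2+\frac13y^3)$ for $y\le1$, and let both vanish for $y>1$. Then $0\le\Theta_j\le h^2$, $\Theta_j$ vanishes on the lattice, and
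\[
\tfrac12\Theta_j''=-\Lambda_j+h\big(\tfrac16\delta_{x_{j-1}}+\tfrac23\delta_{x_j}+\tfrac16\delta_{x_{j+1}}\big).
\]
Define $\hat V(x,t)=\sum_j\big(v_j(t)\Lambda_j(x)+v_j'(t)\Theta_j(x)\big)$, so that $|\hat V-V|\le2h^2$ on the lattice. Since $W_\tau\sim\nu$, the first inequality in \eqref{super} gives
\[
\E[F(W_\tau,\tau)]\le\Val^N(\nu)+4h^2+\E[\hat V(W_\tau,\tau)]-\hat V(0,0).
\]
The time $\tau$ is at most the exit time from $(a,b)$, so it has all moments and $L^a_\tau=L^b_\tau=0$. By the It\^o--Tanaka formula and the product rule,
\begin{equation}\label{ito}
\E[\hat V(W_\tau,\tau)]-\hat V(0,0)=\sum_j\E\int_0^\tau v_j''(t)\Theta_j(W_t)\di t+\sum_{a<x_j<b}\E\int_0^\tau r_j(t)\di L_t^{x_j},
\end{equation}
where
\[
hr_j=\tfrac12(v_{j-1}+v_{j+1})-v_j+h^2\big(\tfrac16v'_{j-1}+\tfrac23v'_j+\tfrac16v'_{j+1}\big).
\]
By the occupation formula, the first sum in \eqref{ito} is at most $2h^3\sum S_j$. For the second, \eqref{super} gives $\frac12\sum_\pm v_{j\pm1}(t+\frac13h^2)-v_j(t-\frac23h^2)\le0$. The first-order Taylor expansion of the left side about $t$ is exactly $hr_j(t)$. With the remainders in integral form,
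\[
hr_j(t)\le\sum_{|i-j|\le1}\int_{-h^2}^{h^2}\kappa_{i-j}(s)\,v_i''(t+s)\di s
\]
for fixed kernels with $|\kappa_{i-j}|\le h^2$. So the second sum is at most $6h^3\sum S_j$.
\end{proof}

Let $g(x,t)$ be the heat kernel, taken to be $0$ for $t\le0$. By unimodality, for every $y$,
\begin{equation}\label{heat}
h\sum_j\sup_{|x-x_j|\le h}g(x-y,t)\le C(1+h/\sqrt t).
\end{equation}
Define $p(x,t)$, vanishing for $t<0$, by $\E\int_0^\tau f(t)\di L^x_t=\int f(t)p(x,t)\di t$ for bounded $f$. By the Markov property, for $s\ge0$ and almost every $t>s$,
\begin{equation}\label{pbound}
0\le p(x,t)\le\E[\one\{\tau\ge s\}\,g(x-W_s,t-s)].
\end{equation}

\begin{lemma}\label{logbound}
We have $h\sum_jS_j\le C(1+\sigma^2)\log N$.
\end{lemma}
\begin{proof}
By \eqref{v2}, a change of variables and $|\dot V|\le1$,
\begin{equation}\label{Sj}
S_j\le h^{-2}\sup_{|x-x_j|\le h}\int|p(x,t)-p(x,t-h^2)|\di t .
\end{equation}
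If $D_s=\int_s^\infty\e^{s-t}f(t)\di L^x_t$, then $\int_0^\tau f\di L^x=D_0-D_\tau+\int_0^\tau D_s\di s$. Taking expectations and using the strong Markov property gives $p=\gamma*\varsigma$, a convolution in space and time. Here $\gamma(x,t)=\e^{-t}g(x,t)$ and
\[
\varsigma=\delta_{(0,0)}-\E[\delta_{(W_\tau,\tau)}]+\E\int_0^\tau\delta_{(W_s,s)}\di s,
\]
which has total variation at most $2+\sigma^2$. For $t\ge2h^2$, differentiating $\gamma$ shows that $|\gamma(z,t)-\gamma(z,t-h^2)|\le Ch^2(1+t^{-1})\e^{-t/2}g(z,2t)$. For $t<2h^2$ we bound the two terms separately. Then \eqref{heat} gives, for every $y$,
\[
h\sum_j\sup_{|x-x_j|\le h}\int|\gamma(x-y,t)-\gamma(x-y,t-h^2)|\di t\le Ch^2\log N .
\]
Integrate this against $|\varsigma|$ and use \eqref{Sj}.
\end{proof}

We now assume (T) and remove the logarithm. Convexity will confine it to a neighbourhood of the starting point. There we show that $\dot V$ is nearly constant, because little mass is stopped early.

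Fix an optimal $(p_{j,n},q_{j,n})$. Consider the rule which stops at $(j,n)$ with probability $q_{j,n}/(p_{j,n}+q_{j,n})$ when this is defined. At other sites it stops if and only if $x_j\notin(a,b)$ or $\eta(x_j,t_n)=0$. Realise the rule with one independent uniform variable at each time, and let $\theta_n$ be the first time from $n$ onwards at which it calls for stopping. Then $Y_{\theta_0}\sim\nu$. By complementary slackness, the rule attains \eqref{V} from every $(x_j,t_n)$ with $a\le x_j\le b$. Let $G_n=\dot F(Y_{\theta_n},t_{\theta_n})$, using the right derivative, and let $w(x,n)\in[-1,1]$ be the mean of $G_n$ for a walk started from $x$ at time $n$.

By (T) and \eqref{V}, $t\mapsto V(x_j,t)+t^2/2$ is convex. Let the measure $M_j$ on $(0,\infty)$ be its second derivative. Using the same rule with a shifted clock gives $V(x_j,t_n+s)\ge V(x_j,t_n)+s\,w(x_j,n)-s^2/2$ for $s\ge-t_n$. So $w(x_j,n)+t_n$ is a subgradient of this convex function at $t_n$, and
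\begin{equation}\label{M}
M_j\big((t_n,t_{n'})\big)\le w(x_j,n')-w(x_j,n)+t_{n'}-t_n,\qquad M_j\big((s,t)\big)\le2+t-s .
\end{equation}

\begin{lemma}\label{flat}
Under (T), for $h^2\le t_n\le4$ the unstopped walk satisfies
\[
\eps_n:=\E|w(Y_n,n)-w(0,0)|\le C\min\{1,(1+A)t_n^{1/6}\}.
\]
\end{lemma}
\begin{proof}
Let $m=\lceil4\sqrt{t_n}/h^2\rceil$, so that $m\ge2n$ and $t_m\le5\sqrt{t_n}$. On $\{\theta_0\ge m\}$ we have $G_0=G_n=G_m$. Therefore
\[
\eps_n\le4\P(\theta_0<m)+\E\big|\E[G_m\mid Y_n]-\E[G_m]\big| .
\]
The laws of $k$-step walks started $2h$ apart differ by at most $Ck^{-1/2}$ in total variation. So $\E[G_m\mid Y_n]=\E[w(Y_m,m)\mid Y_n]$ is a Lipschitz function of $Y_n$ with constant $C/(h\sqrt{m-n})$, and the last term is at most $C\sqrt{n/m}\le Ct_n^{1/4}$. For $r\ge h$, Chebyshev's inequality for $Y_{\theta_0\wedge m}$ gives
\[
\P(\theta_0<m)\le\nu([-r,r])+t_m/r^2\le3Ar+t_m/r^2 .
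\]
Take $r=t_m^{1/3}$, and note that $\eps_n\le2$ always.
\end{proof}

\begin{lemma}\label{nolog}
Under (T) we have $h\sum_jS_j\le C(\sigma^2+\log(2+A))$.
\end{lemma}
\begin{proof}
By \eqref{v2}, $|v_j''(t+s)|\le K_j(t):=1+h^{-2}M_j([t,t+3h^2])$ for $|s|\le h^2$. It therefore suffices to bound
\[
h\sum_j\sup_{|x-x_j|\le h}\int_0^\infty K_j(t)p(x,t)\di t .
\]
The integrand is nonnegative, so we may cover $[0,\infty)$ by intervals and use \eqref{pbound} on each. Note that $\int_s^tK_j\le t-s+3M_j([s,t+3h^2])$.

On $[0,8h^2]$ we have $K_j\le Ch^{-2}$ by \eqref{M}, and $p\le g$. By \eqref{heat} the contribution is at most $C$.

On $[k,k+1]$, with $k\ge1$, we have $\int K_j\le C$ and $p(x,t)\le\sqrt2\,\E[\one\{\tau\ge k-1\}g(x-W_{k-1},2)]$. The contribution is at most $C\P(\tau\ge k-1)$, and these sum to at most $C(1+\sigma^2)$.

There remain the intervals $[T,2T]$ with $T=2^ih^2\le1$ and $i\ge3$. On such an interval $p(x,t)\le CT^{-1/2}\e^{-x_j^2/(8T)}$ for $|x-x_j|\le h$. For each $j$ choose $n\in\{2^{i-1},2^{i-1}+1\}$ and $n'\in\{3\cdot2^i,3\cdot2^i+1\}$ with the same parity as $j$. Then $[T,2T+3h^2]\subset(t_n,t_{n'})$. Writing $d_{j,k}=|w(x_j,k)-w(0,0)|\le2$, we get from \eqref{M} that $\int_T^{2T}K_j\le C(T+d_{j,n}+d_{j,n'})$. The contribution of $[T,2T]$ is thus at most $CT$ plus $C$ times the sum, over the four possible values $k$ of $n$ and $n'$, of
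\[
\Sigma_k:=\sum_{j\equiv k\ (\mathrm{mod}\ 2)}k^{-1/2}\e^{-j^2/(16k)}d_{j,k}.
\]
The terms with $|j|>k$ total at most $C\e^{-k/32}$. For the others, Stirling's formula gives $k^{-1/2}\e^{-j^2/k}\le C\,\P(Y_k=x_j)$. By H\"older's inequality they total at most
\[
\Big(\sum k^{-1/2}\e^{-j^2/k}d_{j,k}^{32}\Big)^{1/32}\Big(\sum k^{-1/2}\e^{-j^2/(31k)}\Big)^{31/32}\le C\eps_k^{1/32}.
\]
By Lemma \ref{flat}, the contribution of $[T,2T]$ is at most
\[
C\Big(T+\e^{-2^i/64}+\min\{1,(1+A)T^{1/6}\}^{1/32}\Big).
\]
The sum of these over $i$ is at most $C\log(2+A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
The case $\nu=\delta_0$ is trivial. Suppose first that $\nu$ has finite support. Lemmas \ref{hedge}, \ref{logbound} and \ref{nolog} give both upper bounds on $\Val(\nu)-\Val^N(\nu)$. Under (T), Lemma \ref{easy} bounds $\Val^N(\nu)-\Val(\nu)$, so it remains to bound this difference without (T).

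Let $(H,V)$ now be a continuous time optimiser from Theorem \ref{dualconv} for the target $\nu$, for which $J=[a,b]$. Let $v_j(t)$ be the average of $V(x_j,\cdot)$ over $[t,t+2h^2]$. Part (ii) of that theorem gives $v_j(t)\ge\frac12\sum_\pm\E[v_{j\pm1}(t+\rho)]$ for $a<x_j<b$. By Taylor's formula,
\[
\E[v_j(t+\rho)]-v_j(t+h^2)=\int_0^\infty\kappa(s)v_j''(t+s)\di s,\qquad\kappa(s)=\E(\rho-s)^+-(h^2-s)^+\ge0,
\]
and $\int\kappa=h^4/3$. Hence
\[
\tfrac12\sum_\pm v_{j\pm1}(t_{n+1})-v_j(t_n)\le c_{j,n}-c_{j,n+2},\qquad c_{j,n}=\frac1{4h^2}\sum_\pm\int_0^\infty\kappa(s)\dot V(x_{j\pm1},t_n+s)\di s,
\]
where $|c_{j,n}|\le h^2/6$. Multiply by an optimal $p_{j,n}$ and sum by parts. With $p_n=(p_{j,n})_j$, this yields
\begin{equation}\label{reverse}
\Val^N(\nu)\le\Val(\nu)+4h^2+\frac{h^2}6\sum_n\|p_n-p_{n-2}\|_1 .
\end{equation}
Let $\pi_k(j)=\P(Y_k=x_j)$, with $\pi_k=0$ for $k<0$, and let $\omega=1-h^2$. By \eqref{LP}, $p_n=\omega\,\pi_1*p_{n-1}+s_n$ with $\sum_n\|s_n\|_1\le2+\sigma^2$. Thus $p_n=\sum_k\omega^k\pi_k*s_{n-k}$. For $k\ge2$ we have $\pi_k(j)-\pi_{k-2}(j)=\pi_k(j)\frac{j^2-k}{k(k-1)}$, so $\|\pi_k-\pi_{k-2}\|_1\le2/(k-1)$. It follows that
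\[
\sum_k\|\omega^k\pi_k-\omega^{k-2}\pi_{k-2}\|_1\le2+\sum_{k\ge2}\omega^{k-2}\Big(\frac2{k-1}+2h^2\Big)\le C\log N .
\]
The sum in \eqref{reverse} is therefore at most $C(1+\sigma^2)\log N$, as required.

For general $\nu$, take an $\eps$-optimal $\theta$. Let $\nu^R$ be the law of the walk stopped at $\theta$ or on reaching $\pm R\in h\Z$, whichever comes first. Then $\nu^R\preceq\nu$, and as $R\to\infty$ we have $\nu^R\to\nu$ in $\Was$ and in total variation. Lemma \ref{stable} gives $\Val(\nu^R)\to\Val(\nu)$, and the truncated times show that $\liminf\Val^N(\nu^R)\ge\Val^N(\nu)-\eps$. By Lemma \ref{extend}, $\Val^N(\nu^R)\le\Val^N(\nu)+\delta+\sqrt\delta$, where $\delta=\sigma^2-\sigma^2_{\nu^R}\to0$. So both bounds pass to the limit.
\end{proof}

\section{Convergence of the Discrete Problem}
\subsection{Rates of Convergence}
We can now give the main result.

\begin{theorem}\label{main}
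Let $\mu^N$ be any discretisation of $\mu$, and let $e_N=|\Val^N(\mu^N)-\Val(\mu)|$.
\begin{enumerate}
\item[(i)] We always have $e_N\le C(1+\sigma_\mu^2)N^{-1/2}$, with $C$ absolute.
\item[(ii)] If $\mu$ is supported in $[-R,R]$ and (X$'$) and (T) hold, then
\[
e_N\le C_R\,N^{-1/2}Q_\mu(N^{-1/2}).
\]
\item[(iii)] If $\mu$ has an absolutely continuous density $f$ with $\mathcal I=\int (f')^2/f<\infty$, and (X) and (T) hold, then $e_N\le C_{\sigma_\mu,\mathcal I}\,N^{-1}$.
\end{enumerate}
Without (T), parts (ii) and (iii) hold after adding $C_RN^{-1}\log N$ and $C_{\sigma_\mu,\mathcal I}N^{-1}\log N$ to their right sides respectively.
\end{theorem}

In view of Theorem \ref{lattice}, we only have to compare $\Val(\mu^N)$ with $\Val(\mu)$. For this we use the following lemma.

\begin{lemma}\label{potential}
Under (X), if $\alpha\preceq\beta$ then $\Val(\alpha)\le\Val(\beta)+\frac32(\sigma_\beta^2-\sigma_\alpha^2)$. Under (X$'$), if $\alpha,\beta$ are supported in $[-R,R]$ then $|\Val(\alpha)-\Val(\beta)|\le9R\|u_\alpha-u_\beta\|_\infty$.
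\end{lemma}
\begin{proof}
Any embedding $\tau$ of $\alpha$ extends to an embedding $\tau'\ge\tau$ of $\beta$, and then $\E[\tau'-\tau]=\E(W_{\tau'}-W_\tau)^2=\sigma_\beta^2-\sigma_\alpha^2$. Now $F(W_{\tau'},\tau')\ge F(W_{\tau'},\tau)-(\tau'-\tau)$, and the first claim follows from Jensen's inequality conditional on $\mathcal F_\tau$.

For the second, let $\alpha^N,\beta^N$ be the nearest-neighbour discretisations, whose potentials agree with $u_\alpha,u_\beta$ on the lattice. Put $b=h\lceil R/h\rceil$ and $\nu=(1-h)\alpha^N+\frac h2(\delta_{-b}+\delta_b)$. With $H$ from Theorem \ref{duality}, inequality \eqref{weak} gives
\[
\Val^N(\beta^N)-\Val^N(\nu)\le\frac1{2h}\sum_{|x_j|<b}\Delta H(x_j)\,(u_\beta-u_\nu)(x_j)\le9b\,\|u_\beta-u_\nu\|_\infty .
\]
Let $N\to\infty$, using Theorem \ref{lattice} and Lemma \ref{stable}, and exchange $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
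By \eqref{disc} we have $\Was(\mu^N,\mu)\le2h$ and $\sigma_{\mu^N}^2\le\sigma_\mu^2+4h^2$. Part (i) follows from Theorem \ref{lattice} and Lemma \ref{stable}. For the other parts, note that $\nu=\mu^N$ has $A\le4Q_\mu(h)/h$.

For (ii), the conditional mean of $|X+Z-x|-|X-x|$ given $X$ lies in $[0,2h]$, and it vanishes if $|X-x|>2h$. So $\|u_{\mu^N}-u_\mu\|_\infty\le8hQ_\mu(h)$, and Lemma \ref{potential} gives $|\Val(\mu^N)-\Val(\mu)|\le72RhQ_\mu(h)$. Since $Q_\mu(h)\ge h/(2R+1)$ and $\log(2+A)\le1+A$, the second bound of Theorem \ref{lattice} is also at most $C_RhQ_\mu(h)$.

For (iii), $\sup f\le\int|f'|\le\sqrt{\mathcal I}$, so $A\le4\sqrt{\mathcal I}$. Let $\mu_s=\mu*\mathcal N(0,s)$ and take $s=2\pi h^2$. Every centred law on $[-2h,2h]$ precedes $\frac12(\delta_{-2h}+\delta_{2h})$ in convex order. The latter precedes $\mathcal N(0,s)$, as one sees by conditioning a Gaussian on its sign. Hence $\mu\preceq\mu^N\preceq\mu_s$, and by Lemma \ref{potential},
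\[
\Val(\mu)-\tfrac32s\le\Val(\mu^N)\le\Val(\mu_s)+\tfrac32s .
\]
The densities $f_s$ of $\mu_s$ solve the continuity equation with velocity $-f_s'/(2f_s)$. Its $L^2(\mu_s)$ norm is at most $\frac12\sqrt{\mathcal I}$, because convolution does not increase Fisher information. This norm bounds the speed of the curve in $\Was$ \cite[Theorem 8.3.1]{AGS}, so $\Was(\mu,\mu_s)\le\frac s2\sqrt{\mathcal I}$. Lemma \ref{stable} and Theorem \ref{lattice} now give (iii).

Without (T), use the first bound of Theorem \ref{lattice} in place of the second.
\end{proof}

\begin{remark}
The laws of $(Y_\theta,t_\theta)$ and $(W_\tau,\tau)$, over all embeddings and all $N$, form a tight family. Approximating by Lipschitz functions, we see from (i) that $\Val^N(\mu^N)\to\Val(\mu)$ for every bounded continuous $F$.
\end{remark}

\subsection{Sharpness}
For $0<\eps\le1$ let $\mu_\eps=(1-\eps)\,\mathrm{Unif}[-\frac14,\frac14]+\frac\eps2(\delta_{-1}+\delta_1)$.

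\begin{theorem}\label{sharp}
Use the nearest-neighbour discretisation.
\begin{enumerate}
\item[(a)] If $F(x,t)=t$ and $\mu$ has a density, then $N(\Val^N(\mu^N)-\Val(\mu))\to1/6$.
\item[(b)] There are $c>0$ and a smooth $F$ satisfying all the conditions of Section 2 with the following property. For all large $N$ such that $\sqrt N$ has fractional part in $[\frac14,\frac34]$, and all $\eps\in[4h,1]$, we have $Q_{\mu_\eps}(h)=\eps/2$ and
\[
\Val^N(\mu_\eps^N)-\Val(\mu_\eps)\ge c\,h\,Q_{\mu_\eps}(h).
\]
\end{enumerate}
\end{theorem}
Part (a) shows that the order in Theorem \ref{main}(iii) is optimal. Part (b) with $\eps=1$ does the same for (i), and varying $\eps$ shows that (ii) is optimal at every level of concentration.

\begin{proof}
In (a), the difference is $\sigma_{\mu^N}^2-\sigma_\mu^2=h^2\int\{x/h\}(1-\{x/h\})\mu(\mathrm dx)$, where braces denote the fractional part. The integral tends to $1/6$ by the Riemann--Lebesgue lemma.

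For (b), let $\chi$ be smooth, even and compactly supported, with $\chi=0$ on $[-\frac12,\frac12]$ and $\chi(x)=|x|-1$ near $\pm1$. Let $\psi(t)=-\e^{-t}$. Up to a normalising factor we take $F(x,t)=\chi(x)\psi(t)$. Then $\Val(\mu_\eps)=0$. Randomising at time $0$ gives $\Val^N(\mu_\eps^N)\ge\eps\Val^N(\mu_1^N)$, and the value of $Q_{\mu_\eps}(h)$ is immediate. So it suffices to treat $\eps=1$.

Let $f=\{\sqrt N\}$ and $r=1-fh\in h\Z$. The symmetric law $\mu_1^N$ gives mass $1-f$ to $\{\pm r\}$, where $\chi=-fh$, and mass $f$ to $\{\pm(r+h)\}$, where $\chi=(1-f)h$. Let $\zeta$ be the time $t_n$ at which the walk first reaches $\pm r$. Let $B$ be an event of probability $f$ on which $\zeta$ takes its largest values, with ties broken at random. Stop at $\zeta$ outside $B$, and on $B$ continue until $\pm(r+h)$ is reached. This embeds $\mu_1^N$, and since $\psi$ is increasing,
\[
\Val^N(\mu_1^N)\ge h\,\E[\psi(\zeta)(\one_B-f)]=h\int_0^1\psi(z_N(u))\big(\one\{u>1-f\}-f\big)\di u,
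\]
where $z_N$ is the quantile function of $\zeta$. As $N\to\infty$, $\zeta$ converges in law to the exit time of $W$ from $(-1,1)$, which is not constant. The integral therefore converges, uniformly in $f$, to a continuous function of $f$ which is positive on $(0,1)$.
\end{proof}

\section{Conclusions}
Theorems \ref{main} and \ref{sharp} extend the convergence theorem of \cite{CK} to general payoffs and targets, and give its exact worst-case order. Theorem \ref{lattice} locates the error: replacing Brownian motion by the walk never costs more than $O(N^{-1}\log N)$, so anything larger comes from moving the target onto the lattice. Theorem \ref{dualconv} shows that the same linear programs also produce an optimal superhedge in the limit.

We have not decided whether the logarithm can be removed for payoffs which are Lipschitz but not semiconvex in time. In the setting of Theorem \ref{main}(ii), this affects the bound only when $Q_\mu(h)$ is of smaller order than $h\log(1/h)$. Our rates also concern values only, and we give none for the optimisers themselves.

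\end{document}
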